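\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\isum}[1]{\langle #1\rangle}

\title{One Level of Stars for Nilpotent Group Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized star-height problem asks whether every regular language has an expression without nested stars, once complement is allowed. Pin, Straubing and Th\'erien gave a positive answer in 1992 for languages recognized by nilpotent groups of class two. We settle the case of all finite nilpotent groups. In particular, the occurrences of any scattered subword can be counted modulo any integer with star height one, which is optimal. The result still holds when letters are replaced with the words of an arbitrary star-free prefix code, or with the contents of a sliding window. It follows that height one also suffices for Rees matrix semigroups over nilpotent groups, for groups with an abelian normal subgroup of prime index, and for all groups of order less than twenty. The proof regroups unambiguous factorizations, and uses inner iterations only on factors whose value has been made neutral. Its main tool is a decomposition of every star-free prefix code into finitely many powers of codes with bounded synchronization delay.
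\end{abstract}

\section{Introduction}

By Kleene's theorem, the language of a finite automaton can be described using union, concatenation and star. The nesting depth of the stars cannot be bounded in general \cite{Eggan,DS}. The picture changes when complement is added to the syntax. Sch\"utzenberger proved that stars can then be avoided exactly when the syntactic monoid is aperiodic \cite{Sch65}. Whether some regular language still needs nested stars is the \emph{generalized star-height problem}, one of the oldest open questions of automata theory \cite{Brz}. A recent breakthrough shows that three levels of stars always suffice \cite{OAI}, and leaves open whether one level does.

Since stars are forced by groups, it is natural to proceed one family of groups at a time. Henneman obtained height one for commutative groups \cite{Hen}. Pin, Straubing and Th\'erien \cite{PST} extended this to nilpotent groups of class two, to divisors of semidirect products of a commutative group by $(\Z/2\Z)^n$, and hence to groups of order less than twelve. They also treated wreath products of a commutative group with aperiodic monoids, and some further subword-counting languages. Later work gave height one for Rees matrix semigroups over abelian groups \cite{BR} and for counting the occurrences of a contiguous factor \cite{Bourne}. Nilpotent groups in general, which correspond to counting scattered subwords \cite{Eil,The}, have remained open from class three onwards. To our knowledge, the best bound for them was the general bound three.

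\smallskip\noindent{\bf Our Contributions}.
We prove that one level of stars suffices for all finite nilpotent groups. We do not decide whether it suffices for all regular languages.

\smallskip\noindent{\bf The Products}.
Let $\Sigma$ be a finite alphabet and $G$ a finite group. We consider two ways of assigning a value in $G$ to a word. Both include the morphisms $\Sigma^*\to G$.
\begin{itemize}
\item Let $Z$ be a star-free prefix code, possibly infinite, and let $\gamma\colon Z\to G$ be such that each $\gamma^{-1}(g)$ is star-free. The \emph{controlled star} with target $g$ is
\[
\{z_1\cdots z_n \mid n\ge0,\ z_i\in Z,\ \gamma(z_1)\cdots\gamma(z_n)=g\}.
\]
This operator is studied in \cite{DW} for codes with bounded synchronization delay. We make no such assumption, so $Z^*$ itself need not be star-free.
\item Let $s\ge0$ and $\gamma\colon\Sigma^{s+1}\to G$. The \emph{chained product} of a word $a_1\cdots a_n$ is
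\[
\gamma(a_1\cdots a_{s+1})\,\gamma(a_2\cdots a_{s+2})\cdots\gamma(a_{n-s}\cdots a_n),
\]
which is the unit if $n\le s$. This is the chained iteration of \cite{AFR,DGK}, with values in $G$.
\end{itemize}

\begin{theorem}\label{thm:main}
The following languages have generalized star height at most one:
\begin{enumerate}
\item controlled stars in a finite nilpotent group, and in particular all languages recognized by such a group,
\item the sets of words with a given chained product in a finite nilpotent group,
\item languages recognized by a finite group with an abelian normal subgroup of prime index.
\end{enumerate}
\end{theorem}

This determines the height of these languages exactly: it is zero if the syntactic monoid is aperiodic, and one otherwise.

\smallskip\noindent{\bf Neutral Iterations}.
Our proof resembles in one respect the method of Dave, Gastin and Krishna for turning two-way transducers into expressions \cite{DGK}. They compute along an unambiguous factorization in which an iteration is only applied to words sharing a single idempotent value. In a group, such an iteration contributes nothing, so its number of rounds need not be counted. The factorizations of \cite{DGK} come from a forest factorization theorem, and their nesting depth depends on the monoid. Our inner iterations obey a similar restriction, but we build the factorizations differently, so that every inner iteration is also star-free.

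To do this, we express the value of a word by iterated sums of weights. These sums are multilinear, so that different summands can use different factorizations. We also show that adding a constant to a weight is harmless, which lets us make any chosen factor neutral. Linear relations between modular counts already appear in \cite{PST}. The regrouping $E^*(Z\setminus E)$ which absorbs the neutral factors is Lazard's elimination \cite{Lot}. The main difficulty is that $E^*$ need not be star-free.

\smallskip\noindent{\bf Computing the Expression}.
We illustrate the steps on a case which was already known: the parity of the number of subwords $ab$ in $w\in\{a,b\}^*$. We ignore incomplete factors at the end of $w$.
\begin{enumerate}
\item Write $\isum{f,g}$ for $\sum_{i<j}f(w_i)g(w_j)$, and $\one_a,\one_b$ for the indicators of the letters. The number we want is $\isum{\one_a,\one_b}=\isum{1,\one_b}-\isum{\one_b,\one_b}$.
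\item For the first term, cut $w$ into pieces from $Z=\{a,b\}^2$. The constant weight sums to zero modulo two on each piece, and $\isum{1,\one_b}$ becomes the number of pieces $ab$ and $bb$.
\item In the second term the letter $a$ is neutral, so we pass to the code $a^*b$. Both weights are now constant. Modulo two, this term is the number of pieces in the code $(a^*b)^2$.
\item The number of pieces $ab$ is the number of pieces in $Z$ minus the number of pieces in $(ab)^*(Z\setminus\{ab\})$. Both codes are star-free, so each parity takes one star.
\item This fails for $bb$, since $(bb)^*$ is not star-free. Let $X=Z\setminus\{bb\}$ and $Z_2=\{bbbb\}\cup bbX\cup X$. If $w$ has $n_1$ pieces in $Z$ and $n_2$ pieces in $Z_2$, of which $n_3$ lie in $bbX$, then the number of pieces $bb$ is $2n_1-2n_2-n_3$. The three words of $bbX$ are primitive, and each can be counted as in the previous step.
\end{enumerate}
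For longer subwords these steps are nested, and we must count the pieces lying in an arbitrary star-free subset of a star-free prefix code. Section~\ref{sec:roots} provides the analogue of primitive roots for such sets.

\section{Controlled Stars}

We first fix the terminology on expressions and codes.

\subsection{Generalized expressions and prefix codes}

Generalized expressions are built from finite languages using Boolean operations, concatenation and star. The \emph{height} of a language is the least nesting depth of stars in such an expression. Languages of height zero are \emph{star-free}. They are those recognized by finite \emph{aperiodic} monoids, that is, monoids satisfying $x^n=x^{n+1}$ for some $n$ \cite{Sch65}.

A function from a language $L$ to a finite set has \emph{height at most $h$} if the inverse image of each value does. For $h=0$ we call it star-free. A pointwise combination of finitely many functions of height at most $h$ on $L$ again has height at most $h$.

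A \emph{prefix code} is a set $Z\subseteq\Sigma^+$ with $Z\cap Z\Sigma^+=\emptyset$. Each $w\in Z^*$ factorizes uniquely into words of $Z$, called its \emph{pieces}. The boundaries of the pieces, including both ends of $w$, are its \emph{cuts}. An occurrence in $w$ of a word of $Z$ which starts at a cut is a piece. The code has \emph{delay} $r\ge1$ if every occurrence of a word of $Z^r$ in a word of $Z^*$ ends at a cut. It has \emph{bounded (synchronization) delay} if this holds for some $r$. Subsets of a code with bounded delay have bounded delay.

\begin{theorem}[Sch\"utzenberger \cite{Sch75}, see also \cite{DK}]\label{thm:sd}
If $D$ is a star-free prefix code with bounded delay, then $D^*$ is star-free.
\end{theorem}

\subsection{Iterated sums}

Fix a modulus $q\ge2$ and an integer $s\ge0$. Controlled stars only need $s=0$, and the general case is used in Section~\ref{sec:chain}. A \emph{context} is a word $c\in\Sigma^s$, and $c\cdot w$ denotes the suffix of length $s$ of $cw$.

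A \emph{base} is a star-free prefix code whose words have length at least $s$. A \emph{weight} on a base $Z$ is a map $f\colon\Sigma^s\times Z\to\Z/q\Z$ such that $f(c,-)$ is star-free for each $c$. It is \emph{plain} if it does not depend on $c$. The constants are plain weights, and so is the indicator $\one_Y$ of a star-free set $Y\subseteq Z$.

Let $w\in Z^*$ have pieces $z_1,\dots,z_n$, and put $c_i=c\cdot(z_1\cdots z_{i-1})$. The \emph{iterated sum} of a list of weights is
\[
\isum{f_1,\dots,f_k}_Z(c,w)=\sum_{1\le i_1<\dots<i_k\le n} f_1(c_{i_1},z_{i_1})\cdots f_k(c_{i_k},z_{i_k}).
\]
For the empty list it equals $1$. It is linear in each weight. For $u,v\in Z^*$, splitting the indices between $u$ and $v$ gives the usual product formula
\begin{equation}\label{eq:product}
\isum{f_1,\dots,f_k}_Z(c,uv)=\sum_{j=0}^k\isum{f_1,\dots,f_j}_Z(c,u)\;\isum{f_{j+1},\dots,f_k}_Z(c\cdot u,v).
\end{equation}
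A list is \emph{tame} if, for each $c$, its iterated sum has height at most one as a function on $Z^*$. From now on, all lists whose tameness is discussed are empty or have a plain first weight.

\begin{theorem}\label{thm:tame}
On every base, every list with a plain first weight is tame.
\end{theorem}

The proof is by induction on the length $k$ of the list, for all bases at once. The empty list is tame because $Z^*$ has height at most one. In Sections~\ref{sec:recode} and~\ref{sec:proof} we fix $k\ge1$ and assume the theorem for shorter lists. Section~\ref{sec:roots} is independent of this induction.

\subsection{Recoding}\label{sec:recode}

A \emph{recoding} of a base $Z$ is a base $Z'\subseteq Z^+$, together with a star-free set $R\subseteq Z^*$ such that $Z^*=Z'^*R$. It is \emph{admissible} for $(f_1,\dots,f_k)$ if, for all $c$ and all $i\le j$, the restriction of $\isum{f_i,\dots,f_j}_Z(c,-)$ to $Z'\cup R$ is star-free. The \emph{extension} $f_i'$ of $f_i$ is then the weight on $Z'$ obtained by restricting $\isum{f_i}_Z$.

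A recoding is \emph{bounded} if the words of $Z'\cup R$ have a bounded number of pieces in $Z$. A bounded recoding is admissible for every list. Indeed, partition $Z$ into finitely many star-free \emph{cells}, on each of which the suffix of length $s$ and all the functions $f_j(c,-)$ are constant. The iterated sums are then constant on each product of cells. Bounded recodings compose, and so do the extensions along them.

\begin{lemma}\label{lem:recode}
Let $Z'$ be a recoding of $Z$ which is admissible for $(f_1,\dots,f_k)$. This list is tame on $Z$ if and only if $(f_1',\dots,f_k')$ is tame on $Z'$.
\end{lemma}

\begin{proof}
On a word of $Z'^*$, group the indices $i_1<\dots<i_k$ according to the piece of $Z'$ in which they fall. This gives
\[
\isum{f_1,\dots,f_k}_Z=\sum_{0=j_0<j_1<\dots<j_t=k}\isum{g_{j_0j_1},\dots,g_{j_{t-1}j_t}}_{Z'},
\]
where $g_{ij}$ is the restriction of $\isum{f_{i+1},\dots,f_j}_Z$ to $Z'$. Each $g_{ij}$ is a weight, by admissibility. Each $g_{0j}$ is plain: $f_1$ is plain, and the context of every piece but the first is a suffix of the preceding piece. The terms with $t<k$ have height at most one by induction, and the remaining term is $\isum{f_1',\dots,f_k'}_{Z'}$. Therefore the extended list is tame if and only if $\isum{f_1,\dots,f_k}_Z(c,-)$ has height at most one on $Z'^*$ for each $c$.

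If the original list is tame, this last property follows by intersection with $Z'^*$. Conversely, assume that it holds. By induction it holds for the proper prefixes of the list as well. Partition $Z'^*$ according to $c\cdot u$ and the values $\isum{f_1,\dots,f_j}_Z(c,u)$ for $j\le k$. The parts have height at most one. Partition $R$ according to the values $\isum{f_{j+1},\dots,f_k}_Z(c',v)$ for all $j$ and $c'$. These parts are star-free. By \eqref{eq:product}, the iterated sum is constant on the product of a part of $Z'^*$ and a part of $R$. These finitely many products cover $Z^*$, so the list is tame.
\end{proof}

\begin{lemma}\label{lem:const}
A list $(f_1,\dots,f_k)$ in which some weight is constant is tame.
\end{lemma}

\begin{proof}
Use the bounded recoding $Z^q$, with $R=\bigcup_{j<q}Z^j$. The extension of a constant is zero, so the extended list has iterated sum zero. Apply Lemma~\ref{lem:recode}.
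\end{proof}

The next lemma is the only place where an inner iteration is introduced.

\begin{lemma}\label{lem:erase}
If $E\subseteq Z$ is star-free and has bounded delay, then every list $(\one_E,f_2,\dots,f_k)$ on $Z$ is tame.
\end{lemma}

\begin{proof}
By linearity in the first weight, we may assume that $E$ is nonempty and lies in one cell. Let $c_E$ be the common suffix of length $s$ of its words, and let $r_j$ be the value of $f_j(c_E,-)$ on $E$. Consider the list
\[
(\one_E-1,\ f_2-r_2,\ \dots,\ f_k-r_k).
\]
Its iterated sum differs from the original one by a linear combination of iterated sums which each contain a constant weight. By Lemma~\ref{lem:const}, it suffices to show that the new list is tame.

Let $Z'=E^*(Z\setminus E)$ and $R=E^*$. These sets are star-free by Theorem~\ref{thm:sd}, and they form a recoding of $Z$. All the new weights vanish on a piece of $E$ that follows another piece of $E$. On a word of $E^nx$ with $x\in Z\setminus E$, their iterated sums therefore depend only on the context, on whether $n=0$, and on the cell of $x$. On $E^n$ they depend only on the context and on whether $n=0$. Hence the recoding is admissible. The extension of $\one_E-1$ is the constant $-1$, and we conclude with Lemmas~\ref{lem:const} and~\ref{lem:recode}.
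\end{proof}

\subsection{Roots of star-free prefix codes}\label{sec:roots}

Every nonempty word is a power of a primitive word, and a primitive word forms a code with bounded delay. We extend this fact to star-free prefix codes.

\begin{theorem}[Roots]\label{thm:roots}
Every star-free prefix code is a finite disjoint union of sets $D^e$, where $e\ge1$ and $D$ is a star-free prefix code with bounded delay.
\end{theorem}

The proof is a compactness argument in the free pro-aperiodic monoid $\widehat{\Sigma^*}$, whose standard properties we recall \cite{Alm}. It is a compact metrizable monoid in which $\Sigma^*$ is dense and the clopen sets form a basis. Taking closures, $L\mapsto\overline L$, is a Boolean isomorphism from the star-free languages onto the clopen sets, and $\overline{KL}=\overline K\,\overline L$. In particular $\varepsilon$ is isolated, and is not a product with a factor other than $\varepsilon$. A morphism $\psi$ from $\Sigma^*$ to a finite aperiodic monoid extends continuously, and if $\psi$ recognizes $L$ then its extension recognizes $\overline L$. We call a star-free language $L$ a \emph{neighbourhood} of $u$ if $u\in\overline L$.

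We use two further properties.
\begin{enumerate}
\item[(A)] If $u=xuy$ then $uy=u$.
\item[(E)] If $uv=u'v'$ then, for some $t$, either $u=u't$ and $tv=v'$, or $u'=ut$ and $tv'=v$.
\end{enumerate}
Property (A) holds in every finite aperiodic monoid, because $u=x^nuy^n$ for all $n$. Hence it holds in $\widehat{\Sigma^*}$. Property (E) is known as equidivisibility \cite{AC}. To see it, take neighbourhoods $U,V,U',V'$ of $u,v,u',v'$. The language $UV\cap U'V'$ has a nonempty closure, so it contains a word. Apply (E) in $\Sigma^*$ to the two factorizations of this word, let the neighbourhoods shrink, and extract a convergent subsequence.

\begin{lemma}\label{lem:point}
Let $Y$ be a star-free prefix code and $z\in\overline Y$. Then $z=d^e$ for some $e\ge1$ and some $d$ having a neighbourhood which is a prefix code with bounded delay.
\end{lemma}

\begin{proof}
\textbf{Borders.} Since $Y\cap Y\Sigma^+=\emptyset$, we have $zy\notin\overline Y$ for all $y\neq\varepsilon$. Hence, if $u$ is a suffix of $z$, then $uy=u$ implies $y=\varepsilon$. With (A) and (E) we obtain, for every suffix $u$ of $z$,
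\begin{equation}\label{eq:cancel}
u=xuy\ \Rightarrow\ y=\varepsilon,\qquad\qquad uv=uv'\ \Rightarrow\ v=v'.
\end{equation}
A \emph{border} is an element which is both a prefix and a suffix of $z$. By (E) and \eqref{eq:cancel}, the prefix relation $\le$ is a total order on the borders. This order is finite. Indeed, let $\psi$ be a morphism to a finite aperiodic monoid recognizing $Y$. Suppose that $u$ and $uy$ are borders with the same image. Since $u$ is a suffix of $z$, we get $\psi(zy)=\psi(z)$. Thus $zy\in\overline Y$ and $y=\varepsilon$.

Next, two commuting nonempty borders $u,v$ are powers of a common border. We prove this by induction on the larger one. The case $u=v$ is clear, so let $u=vu'$ with $u'\ne\varepsilon$. Cancelling $v$ in $vu'v=vvu'$ gives $u'v=vu'=u$. So $u'$ and $v$ are commuting nonempty borders, both strictly smaller than $u$, and the induction applies.

\medskip\noindent\textbf{The root.} Let $d$ be the least border of which $z$ is a power. It has a neighbourhood $D_0\subseteq\Sigma^+$ such that
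\begin{equation}\label{eq:infix}
D_0\cap\Sigma^*D_0\Sigma^+=\emptyset,
\end{equation}
since otherwise compactness gives $d=xdy$ with $y\neq\varepsilon$. Let $D_0\supseteq D_1\supseteq\cdots$ be a basis of neighbourhoods of $d$. They are all prefix codes. Suppose that none has bounded delay.

For each $n\ge1$, some $v\in D_n^n$ then has an occurrence in some $w\in D_n^*$ which does not end at a cut of $w$. No cut of $v$ is a cut of $w$, because all later cuts of $v$ would be cuts of $w$ as well. By \eqref{eq:infix}, no piece of either factorization lies inside a piece of the other. So each piece of $v$ contains exactly one cut of $w$. Splitting the pieces of $v$ there gives nonempty words $u_1,\dots,u_{2n}$ with $u_iu_{i+1}\in D_n$ for all $i<2n$. By a diagonal extraction, we obtain an infinite sequence of elements $u_i\neq\varepsilon$ of $\widehat{\Sigma^*}$ with
\[
u_iu_{i+1}=d\qquad\text{for all }i\ge1.
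\]
For $i\ge2$, the element $u_i$ is a prefix and a suffix of $d$, hence a border.

For $i,j\ge2$, we claim that $u_i\le u_j$ implies $u_{j+1}\le u_{i+1}$. Write $u_j=u_ix$. Cancellation gives $u_{i+1}=xu_{j+1}$. If $u_{j+1}=u_{i+1}y$ then $u_{i+1}=xu_{i+1}y$, and so $y=\varepsilon$. This proves the claim.

It follows that $u_2,u_4,u_6,\dots$ is a monotone sequence in a finite order. Hence $u_i=u_{i+2}$ for some $i\geq2$, and $d=u_iu_{i+1}=u_{i+1}u_i$. Then $d$ is a power of a strictly smaller border, which contradicts its choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $Y$ be the code. By Lemma~\ref{lem:point} and compactness, $\overline Y$ is covered by finitely many clopen sets $\overline{D^e}$, where $D$ is a star-free prefix code with bounded delay. After a finite star-free partition of $Y$, we may thus assume $Y\subseteq D^e$, where $D$ has delay $r$.

Partition $D$ into finitely many classes using a morphism to a finite aperiodic monoid recognizing $Y$. Then $Y$ is a disjoint union of products of $e$ classes. View such a product as a word over the alphabet of classes, and write it as $\pi^j$ with $\pi$ primitive. Let $D'$ be the product of the classes in $\pi$. It is a star-free prefix code, and the given product is $D'^j$.

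It remains to check that $D'$ has delay $r+2$. Consider an occurrence of $v_1\cdots v_{r+2}$, with all $v_i\in D'$, in a word $w\in D'^*$. The factor $v_r$ ends at a cut of $w$ for the code $D$. Hence the $D$-pieces of $v_{r+1}v_{r+2}$ are $D$-pieces of $w$. Their classes form an occurrence of $\pi\pi$ in a power of $\pi$. Since $\pi$ is primitive, this occurrence starts and ends at multiples of $|\pi|$.
\end{proof}

A long power of a root, followed by a piece which interrupts it, has bounded delay again. The only requirement is that this piece should not itself contain a long power.

\begin{lemma}\label{lem:break}
Let $Z$ be a prefix code and let $D$ be a nonempty prefix code with delay $r$ such that $D^e\subseteq Z$. Let $X\subseteq Z\setminus D^e$, $b\ge1$ and $i<e$ be such that
\[
X\cap\Sigma^*D^b\Sigma^*=\emptyset\qquad\text{and}\qquad X\subseteq D^i\Sigma^*\setminus D^{i+1}\Sigma^*.
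\]
Then, for all $n\ge b+2r$, the prefix code $D^nX$ has delay one.
\end{lemma}

\begin{proof}
First, no word beginning with some $x\in X$ lies in $D^{i+1}\Sigma^*$. Otherwise $x$ would be a proper prefix of a word of $D^{i+1}$, and hence of a word of $D^e\subseteq Z$.

A word $w\in(D^nX)^*$ alternates between \emph{blocks} from $D^n$ and \emph{separators} from $X$. Consider an occurrence of $vx$ in $w$, with $v\in D^n$ and $x\in X$. We claim that some $D$-cut of $v$ is also a $D$-cut of a block. If $v$ contains a whole block, this follows from the delay of $D$. Otherwise $v$ overlaps at most one separator. At most $b-1$ pieces of $v$ lie inside this separator, and at most two others overlap it. At least $2r-1$ pieces remain, so $r$ consecutive ones lie in a single block. The claim follows again from the delay of $D$.

From this common cut $p_0$, read words of $D$ in $w$ for as long as possible, reaching positions $p_0<\dots<p_t$. This sequence is unique, and it passes through both the end of $v$ and the end of the block. Each of these two positions is followed by a word of $X$, so each equals $p_{t-i}$. Thus $x$ starts where a separator starts. Since $X$ is a prefix code, $x$ is this separator.
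\end{proof}

\subsection{Iterated sums to expressions}\label{sec:proof}

We can now complete the induction.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Fix a base $Z$ and weights $f_2,\dots,f_k$ on it. Call a plain weight $g$ on a bounded recoding $Z'$ of $Z$ \emph{usable} if $(g,f_2',\dots,f_k')$ is tame on $Z'$. By Section~\ref{sec:recode} we know the following.
\begin{enumerate}
\item[(U$_1$)] The usable weights on $Z'$ contain the constants and are closed under linear combinations.
\item[(U$_2$)] A plain weight is usable if and only if its extension to a further bounded recoding is usable.
\item[(U$_3$)] If $E\subseteq Z'$ is star-free and has bounded delay, then $\one_E$ is usable.
\end{enumerate}
It suffices to prove that $\one_Y$ is usable for every star-free $Y\subseteq Z$.

\medskip\noindent\textbf{Depth.} The \emph{depth} of a word $w$ is the largest $h$ for which there are $z_1,\dots,z_h\in Z$ such that $z_1$ is a factor of $w$ and $z_t\in\Sigma^*z_{t+1}\Sigma^+$ for $t<h$. It always refers to the fixed base $Z$.

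Depth is bounded. To see this, let $\psi$ be a morphism to a finite aperiodic monoid $M$ recognizing $Z$. If $t<t'$ then $z_t=xz_{t'}y$ with $y\ne\varepsilon$. If moreover $\psi(z_t)=\psi(z_{t'})$, then (A) gives $\psi(z_ty)=\psi(z_t)$. This means $z_ty\in Z$, which is impossible in a prefix code. Hence $h\le|M|$.

We prove by descending induction on $h\ge1$:
\begin{quote}
If $Z'$ is a bounded recoding of $Z$ and $Y\subseteq Z'$ is a star-free set of words of depth at least $h$, then $\one_Y$ is usable.
\end{quote}
The case $h=1$, $Z'=Z$ is our goal. For $h>|M|$ the set $Y$ is empty. For the induction step, Theorem~\ref{thm:roots} and (U$_1$) allow us to assume $Y=D^e$, where $D$ is a nonempty star-free prefix code with delay $r$.

\medskip\noindent\textbf{The other pieces.} Let $X=Z'\setminus Y$, and let $N$ bound the number of $Z$-pieces in a word of $Z'$. Partition $X$ into the star-free sets
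\[
X_\infty=X\cap\Sigma^*Y^{N+1}\Sigma^*,\qquad
X_i=(X\setminus X_\infty)\cap(D^i\Sigma^*\setminus D^{i+1}\Sigma^*)\quad(0\le i<e).
\]
These sets cover $X$, since no word of $X$ has a prefix in $Y$.

A word of $X_\infty$ contains $N+1$ disjoint factors from $Y$. One of them does not contain the last letter of any $Z$-piece. It therefore lies inside a $Z$-piece and ends strictly before that piece ends. As this factor has depth at least $h$, the words of $X_\infty$ have depth at least $h+1$.

\medskip\noindent\textbf{A linear relation.} For $m\ge1$, define the bounded recoding
\[
Z_m=Y^m\cup\bigcup_{j<m}Y^jX
\]
of $Z'$, with remainder set $\bigcup_{j<m}Y^j$. Then $Z_{2m}$ is also a bounded recoding of $Z_m$, with remainder set $\{\varepsilon\}\cup Y^m$. The following table gives the extensions of four weights to $Z_{2m}$.
\[
\begin{array}{l|ccc}
 & Y^{2m} & Y^jX,\ j<m & Y^jX,\ m\le j<2m\\ \hline
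\one_Y & 2m & j & j\\
\one_{Z'} & 2m & j+1 & j+1\\
\one_{Z_m} & 2 & 1 & 2\\
\one_{Z_{2m}} & 1 & 1 & 1
\end{array}
\]
Hence, as weights on $Z_{2m}$,
\begin{equation}\label{eq:relation}
\one_Y=\one_{Z'}+\one_{Z_m}-2\cdot\one_{Z_{2m}}-\sum_{m\le j<2m}\one_{Y^jX}.
\end{equation}
The first three terms on the right are extensions of constants, so they are usable.

Choose $m$ with $em\ge e(N+1)+2r$, and let $m\le j<2m$. The indicator of $Y^jX_\infty$ is usable by the induction on depth. For $i<e$, Lemma~\ref{lem:break} with $b=e(N+1)$ shows that $Y^jX_i=D^{ej}X_i$ has bounded delay. Its indicator is usable by (U$_3$). Thus the right side of \eqref{eq:relation} is usable, and $\one_Y$ is usable on $Z'$ by (U$_2$).
\end{proof}

We write $\binom wu$ for the number of occurrences of $u$ as a scattered subword of $w$. Nilpotent groups are related to these numbers by a classical result.

\begin{lemma}[Eilenberg \cite{Eil}, Th\'erien \cite{The}]\label{lem:nil}
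Let $B$ be a finite alphabet and $\eta\colon B^*\to G$ a morphism to a finite nilpotent group. There are $k$ and $q$ such that $\eta(w)$ is determined by the numbers $\binom wu \bmod q$ with $|u|\le k$.
\end{lemma}

\begin{proof}
The group is a direct product of $p$-groups, so it suffices to treat a $p$-group. The augmentation ideal of the algebra $\mathbb F_p[G]$ is then nilpotent. Write $\eta(b)=1+x_b$ for $b\in B$. Expanding the product gives $\eta(w)=\sum_u\binom wu x_u$, where $x_u$ is the product of the $x_b$ along $u$. All sufficiently long products $x_u$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Apply Lemma~\ref{lem:nil} to the evaluation morphism from the free monoid on $G$, and take $s=0$. Modulo $q$, the number of occurrences of the subword $g_1\cdots g_j$ in the sequence $\gamma(z_1),\dots,\gamma(z_n)$ is
\[
\isum{\one_{\gamma^{-1}(g_1)},\dots,\one_{\gamma^{-1}(g_j)}}_Z(\varepsilon,z_1\cdots z_n).
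\]
This function has height at most one by Theorem~\ref{thm:tame}. The product $\gamma(z_1)\cdots\gamma(z_n)$ is determined by finitely many such functions. The choice $Z=\Sigma$ gives the languages recognized by $G$.
\end{proof}

\section{Chained Products and Further Groups}

We now apply Theorem~\ref{thm:tame} in two other ways. The first uses contexts, and the second starts from an infinite code.

\subsection{Chained products}\label{sec:chain}

As in the reduction of longer chains to chains of length two in \cite{DGK}, we group the letters so that each window meets at most two pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
A \emph{window} of $w$ is an occurrence of a factor of length $s+1$. For a sequence $u=g_1\cdots g_k$ of elements of $G$, let $N_u(w)$ be the number, modulo $q$, of increasing $k$-tuples of windows whose values under $\gamma$ are $g_1,\dots,g_k$. By Lemma~\ref{lem:nil}, it suffices to show that $N_u$ has height at most one for all $q$ and all $k\ge1$.

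Let $N^0_u$ count only the tuples whose first window is preceded by a multiple of $s+1$ letters. Then $N_u(w)$ is the sum, over $0\le t\le\min(s,|w|)$, of the values of $N^0_u$ on $w$ with its first $t$ letters removed. Concatenation with $\Sigma^t$ does not increase the height, so it suffices to treat $N_u^0$.

Let $Z=\Sigma^{s+1}$, and consider first a word of $Z^*$. Assign each window to the piece containing its last letter. The first window of a tuple counted by $N_u^0$ is itself a piece, and the other windows are assigned to later pieces. Grouping these by piece gives, for any initial context,
\[
N^0_u=\sum_{g_2\cdots g_k=v_1\cdots v_t}\isum{\one_{\gamma^{-1}(g_1)},f_{v_1},\dots,f_{v_t}}_Z,
\qquad\text{where } f_v(c,z)=N_v(cz).
\]
The sum ranges over the factorizations into nonempty sequences. The first weight is plain, so $N_u^0$ has height at most one on $Z^*$ by Theorem~\ref{thm:tame}.

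On words of length at most $s$, the function $N_u^0$ vanishes. Every other word has the form $wx$ with $w\in Z^+$ and $|x|\le s$. If $c$ is the suffix of length $s$ of $w$, then
\[
N_u^0(wx)=\sum_{j=1}^kN^0_{g_1\cdots g_j}(w)\,N_{g_{j+1}\cdots g_k}(cx).
\]
There are finitely many choices for $c$ and $x$, so $N^0_u$ has height at most one on $\Sigma^*$.
\end{proof}

The next corollary extends the result of \cite{BR} from abelian to nilpotent groups.

\begin{corollary}
Every language recognized by a finite Rees matrix semigroup, with or without zero, over a nilpotent group has height at most one.
\end{corollary}

\begin{proof}
The nonzero elements are triples $(i,g,\lambda)$. The product of $(i,g,\lambda)$ and $(j,g',\mu)$ is $(i,g\,p_{\lambda j}\,g',\mu)$, or zero if the matrix entry $p_{\lambda j}$ is zero. Fix a morphism, and let $(i_a,g_a,\lambda_a)$ be the image of the letter $a$ when it is not zero. A word has image zero if and only if one of its factors of length one or two does. This is a star-free condition. Otherwise, its image is determined by its first letter, its last letter, and its chained product for $\gamma(ab)=g_ap_{\lambda_ai_b}$. Here $\gamma$ is chosen arbitrarily on the pairs with image zero.
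\end{proof}

\subsection{Abelian normal subgroups of prime index}

We follow the approach of counting the transitions of a cyclic automaton, used in \cite{PST,Bourne}. Controlled stars supply the required counts.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $H$ be an abelian normal subgroup of $G$ with prime index $p$, and let $\varphi\colon\Sigma^*\to G$ be a morphism. Let $\pi\colon\Sigma^*\to\Z/p\Z$ be the induced morphism to $G/H$. Consider the automaton with states $\Z/p\Z$, initial state $0$, and transitions $i\xrightarrow{a}i+\pi(a)$. Let $n_{i,a}(w)$ count the uses of this transition in the run on $w$. Choose coset representatives $t_i$ with $t_0=1$. Since $H$ is abelian,
\[
\varphi(w)=\Big(\prod_{i,a}\big(t_i\,\varphi(a)\,t_{i+\pi(a)}^{-1}\big)^{n_{i,a}(w)}\Big)\,t_{\pi(w)}.
\]
It suffices to show that $\pi$ and each $n_{i,a}\bmod|H|$ have height at most one.

Fix $i$ and delete the state $i$. The resulting partial automaton has an aperiodic transition monoid. Indeed, a word $u$ with $\pi(u)=0$ acts as a partial identity. If $\pi(u)\ne0$, then every run on $u^p$ in the full automaton visits $i$, because $p$ is prime. So $u^p$ acts as the empty map.

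The following sets are therefore star-free:
\begin{itemize}
\item the set $U$ of words whose run from $0$ never visits $i$,
\item the set $P$ of words whose run from $0$ visits $i$ at its end and not before,
\item the prefix code $Z$ of first returns from $i$ to $i$,
\item the set $T$ of words whose run from $i$ never returns to $i$.
\end{itemize}
We have $\pi^{-1}(i)=PZ^*$. The function $n_{i,a}$ vanishes on $U$. Every other word factorizes uniquely as $xz_1\cdots z_ny$ with $x\in P$, $z_j\in Z$ and $y\in T$. Then $n_{i,a}$ is the number of words among $z_1,\dots,z_n,y$ which begin with $a$. We conclude by applying Theorem~\ref{thm:main}(1) to $Z$ and the cyclic group of order $|H|$.
\end{proof}

\begin{corollary}
Every language recognized by a group of order less than twenty has height at most one.
\end{corollary}

\begin{proof}
Such a group is nilpotent unless its order is $6$, $10$, $12$, $14$ or $18$. For the orders other than $12$, the Sylow subgroup of odd order is abelian and has index two. The dihedral and dicyclic groups of order $12$ have a cyclic subgroup of index two. The remaining nonabelian group is $A_4$, which has an abelian normal subgroup of index three.
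\end{proof}

\section{Conclusion}

We have shown that products in finite nilpotent groups never require nested stars, whether they are taken over letters, over the pieces of a star-free prefix code, or over sliding windows. Hence no language obtained from modular subword counts by Boolean operations and concatenation can have generalized star height two. The general problem remains open. Our induction relies on the multilinearity of iterated sums, and we do not know how to extend it to all solvable groups. The smallest group not covered by Theorem~\ref{thm:main} is the affine group of the field with five elements, which has order twenty. It would also be interesting to bound the size of the expressions, since we obtained the roots by compactness.

\begin{thebibliography}{99}
\bibitem{Alm} J.~Almeida. \emph{Finite Semigroups and Universal Algebra}. World Scientific, 1994.
\bibitem{AC} J.~Almeida and A.~Costa. Infinite-vertex free profinite semigroupoids and symbolic dynamics. \emph{J. Pure Appl. Algebra} 213, 2009.
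\bibitem{AFR} R.~Alur, A.~Freilich and M.~Raghothaman. Regular combinators for string transformations. In \emph{CSL-LICS}, 2014.
\bibitem{Bourne} T.~Bourne. \emph{Counting subwords and other results related to the generalised star-height problem for regular languages}. PhD thesis, University of St Andrews, 2017.
\bibitem{BR} T.~Bourne and N.~Ru\v{s}kuc. On the star-height of subword counting languages and their relationship to Rees zero-matrix semigroups. arXiv:1603.06236, 2016.
\bibitem{Brz} J.~Brzozowski. Open problems about regular languages. In \emph{Formal Language Theory: Perspectives and Open Problems}. Academic Press, 1980.
\bibitem{DGK} V.~Dave, P.~Gastin and S.~N.~Krishna. Regular transducer expressions for regular transformations. arXiv:1802.02094, 2018.
\bibitem{DS} F.~Dejean and M.-P.~Sch\"utzenberger. On a question of Eggan. \emph{Information and Control} 9, 1966.
\bibitem{DK} V.~Diekert and M.~Kufleitner. Omega-rational expressions with bounded synchronization delay. \emph{Theory of Computing Systems} 56, 2015.
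\bibitem{DW} V.~Diekert and T.~Walter. Characterizing classes of regular languages using prefix codes of bounded synchronization delay. In \emph{ICALP}, 2016.
\bibitem{Eggan} L.~C.~Eggan. Transition graphs and the star-height of regular events. \emph{Michigan Math. J.} 10, 1963.
\bibitem{Eil} S.~Eilenberg. \emph{Automata, Languages, and Machines}, volume B. Academic Press, 1976.
\bibitem{Hen} W.~H.~Henneman. \emph{Algebraic theory of automata}. PhD thesis, MIT, 1971.
\bibitem{Lot} M.~Lothaire. \emph{Combinatorics on Words}. Addison-Wesley, 1983.
\bibitem{OAI} OpenAI. Generalized star height at most three. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{PST} J.-\'E.~Pin, H.~Straubing and D.~Th\'erien. Some results on the generalized star-height problem. \emph{Information and Computation} 101, 1992.
\bibitem{Sch65} M.-P.~Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Information and Control} 8, 1965.
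\bibitem{Sch75} M.-P.~Sch\"utzenberger. Sur certaines op\'erations de fermeture dans les langages rationnels. In \emph{Symposia Mathematica} XV, 1975.
\bibitem{The} D.~Th\'erien. Subword counting and nilpotent groups. In \emph{Combinatorics on Words: Progress and Perspectives}. Academic Press, 1983.
\end{thebibliography}

\end{document}
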